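\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\numberwithin{equation}{section}

\begin{document}

\title{Ample stable vector bundles on abelian and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

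Let $X$ be a complex abelian surface or K3 surface whose N\'eron--Severi
group is generated by an ample divisor $H$ with $(H^2)=2n$.
We set $\epsilon=0$ in the abelian case and $\epsilon=1$ in the K3 case.
We write the Mukai vector of a sheaf $E$ as
$v(E)=\ch(E)(1+\epsilon\omega)=r+dH+a\omega$, where $\omega$ is the class
of a point. Let $M(v)$ be the moduli space of Gieseker stable sheaves with
Mukai vector $v$. If $E$ is an ample vector bundle, then $d>0$, and
Kleiman's inequality [K] says that
$$
s(v):=c_1(E)^2-c_2(E)=nd^2+a-\epsilon r>0.
$$

The problem of determining the Chern classes of ample stable bundles on a
surface goes back to the work of Le Potier [LP] on $\PP^2$.
For $\PP^2$ and Hirzebruch surfaces, Huizenga and Kopper [H-K] treated
globally generated bundles and large multiples of a Chern character, and
they pointed to K3 surfaces as a further case. For surfaces of Picard
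number one, Beauville [B] gave an ampleness criterion for globally
generated bundles of rank 2. On an abelian surface, ample bundles are
obtained from Picard bundles [F-L] and, more generally, from generic
vanishing ([D], [P]). The criteria of [B], [D] and [P] all need sections
of $E$ or of its twists by $\Pic^0(X)$, whereas Kleiman's inequality
allows $\chi(E)$ to be very negative.

We shall solve the problem on abelian surfaces of Picard number one for
every Mukai vector.

\begin{thm}\label{thm:ab}
Let $X$ be an abelian surface and $v=r+dH+a\omega$ with $r\geq2$.
Then $M(v)$ contains an ample vector bundle if and only if
\begin{enumerate}
\item $\langle v^2\rangle>0$ and $v\notin(r-\omega)e^{\mathbb{Z}H}$, or
$v$ is primitive and $\langle v^2\rangle=0$; and
\item $d>0$ and $s(v)>0$.
\end{enumerate}
In this case a general member of $M(v)$ is an ample vector bundle.
\end{thm}

Here (1) is the known condition for $M(v)$ to contain a vector bundle.
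Thus Kleiman's inequality is the only further obstruction, however small
the slope is. On a K3 surface there is a family of exceptions.

\begin{thm}\label{thm:k3}
Let $X$ be a K3 surface and $v=r+dH+a\omega$ with $r\geq2$ and $d>0$.
We assume that $M(v)$ contains a vector bundle, and that $d=1$ or
$n\geq2r$. Then $M(v)$ contains an ample vector bundle if and only if
$s(v)>0$ and $v$ is not of the form
$$
r+H+\omega,\qquad 3r\geq2n+2.
$$
In this case a general member of $M(v)$ is an ample vector bundle.
\end{thm}

For a given rank $r$, this settles every K3 surface of Picard number one
and degree at least $4r$. We do not settle the case where $d\geq2$ and
$n<2r$ (see Remark \ref{rem:last}). If $c_1=H$, then ampleness implies
stability, and we get the Chern classes of all ample bundles.

\begin{cor}\label{cor:H}
Let $r\geq2$. There is an ample vector bundle of rank $r$ on $X$ with
$c_1=H$ and $c_2=c$ if and only if the following holds.
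\begin{enumerate}
\item For an abelian surface: $n-n/r\leq c<2n$.
\item For a K3 surface: $n+r-(n+1)/r\leq c<2n$, and moreover
$c\neq n+r-1$ if $3r\geq2n+2$.
\end{enumerate}
\end{cor}

The cases $a\geq0$ of Theorem \ref{thm:ab} and $a\geq2$ of Theorem
\ref{thm:k3} follow by the methods quoted above, together with results of
Coskun, Nuer and Yoshioka. The main point is the remaining range.
There we extend a line bundle on a curve $C$ by a sum of numerically
trivial line bundles, as in the Lazarsfeld--Mukai construction [La].
In section 3 we reduce the ampleness of such an extension to a condition on
divisors on $C$. In sections 4 and 5 we check this condition in the
Jacobian of $C$. The exceptions in Theorem \ref{thm:k3} come from singular
members of $|H|$.

\section{Preliminaries}

\subsection{Notation}

The Mukai pairing is
$$
\langle r+dH+a\omega,\,r'+d'H+a'\omega\rangle=2ndd'-ra'-r'a,
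$$
so that $\chi(E,F)=-\langle v(E),v(F)\rangle$ and $\chi(E)=a+\epsilon r$.
For $d>0$, the class $dH$ contains a smooth irreducible curve. We denote
its genus by $g:=nd^2+1$. A very general point of a variety means a point
outside countably many proper closed subsets.

A coherent sheaf $E$ is called ample if $\cO(1)$ is ample on
$\PP(E)=\operatorname{Proj}(\operatorname{Sym}E)$. A quotient of an ample
sheaf is ample. Since $\PP(E)$ commutes with base change, ampleness is an
open condition in a family of sheaves.

\subsection{Moduli spaces}

Let $v=r+dH+a\omega$, where $r>0$, or $r=0$ and $d>0$.
We shall use the following three results.

\begin{thm}[{[Mu2], [Y2], [Y3], [K-L-S]}]\label{thm:mod}
$M(v)$ is non-empty if and only if $\langle v^2\rangle>0$, or $v$ is
primitive and $\langle v^2\rangle\geq-2\epsilon$. It is then smooth and
irreducible of dimension $\langle v^2\rangle+2$.
\end{thm}

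\begin{thm}\label{thm:factab}
Let $X$ be an abelian surface and assume that $M(v)\neq\emptyset$.
\begin{enumerate}
\item \textup{([K-Y, Prop. 3.5], [Y2])} Let $r\geq2$.
If $v\in(r-\omega)e^{\mathbb{Z}H}$, then no member of $M(v)$ is locally
free. Otherwise a general member is a $\mu$-stable vector bundle.
\item \textup{([Y4, Lem. 3.13], [C-N-Y2])} If $r>0$, $d>0$ and $a\geq0$,
then $H^1(E)=0$ for a general $E\in M(v)$.
\item \textup{([Y3], [K-L-S])} If $\langle v^2\rangle>0$, then the stack
of semi-stable sheaves with Mukai vector $v$ has dimension
$\langle v^2\rangle+1$, and stable sheaves are dense in it.
\end{enumerate}
\end{thm}

\begin{thm}[{[C-N-Y1]}]\label{thm:factk3}
Let $X$ be a K3 surface, $r\geq2$, $d>0$, and let $E$ be a general member
of $M(v)$.
\begin{enumerate}
\item If $n\geq r$ and $r+a\geq0$, then $H^1(E)=0$.
\item If $n\geq2r$ and $a\geq2$, then $E$ is globally generated.
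\end{enumerate}
\end{thm}

By Theorem \ref{thm:mod}, a general member of $M(v)$ is ample as soon as
one member is ample. This member need not be locally free.

\begin{lem}\label{lem:easy}
$(1)$ An ample torsion free sheaf with $c_1=H$ is $\mu$-stable.

$(2)$ If $r\geq2$ and $M(v)$ contains a $\mu$-stable sheaf, then a general
member of $M(v)$ is a $\mu$-stable vector bundle.
\end{lem}

\begin{proof}
(1) A non-zero torsion free quotient is ample, so it has positive degree
on a general smooth curve. Its first Chern class is therefore a positive
multiple of $H$, and the kernel has degree $\leq0$.

(2) The quotients of length $k$ of a vector bundle of rank $r$ form a
scheme of dimension $k(r+1)$ ([E-L]). Hence the $\mu$-stable sheaves $E$
such that $E^{\vee\vee}/E$ has length $k>0$ depend on at most
$(\langle v^2\rangle-2rk+2)+k(r+1)<\dim M(v)$ parameters.
\end{proof}

\section{Fundamental lemma}

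We begin with a variant of Gieseker's criterion [G] for globally generated
bundles.

\begin{lem}\label{lem:nakai}
Let $P=\bigoplus_iP_i$ with $P_i\in\Pic^0(X)$, and let $P\to E$ be a
homomorphism of coherent sheaves. We assume that its cokernel $F$ is of
finite length, or is a line bundle of positive degree on a smooth
irreducible curve. If $E$ is not ample, then there are a non-constant
morphism $\nu:\Gamma\to X$ from a smooth irreducible projective curve and
a quotient line bundle $\nu^*E\to Q$ of degree $0$ such that
$\nu^*P\to Q$ is not zero.
\end{lem}

\begin{proof}
Let $\pi:\PP(E)\to X$ be the projection and $\xi$ the class of $\cO(1)$.
Let $Y_i$ be the zero scheme of $\pi^*P_i\to\cO(1)$. Then
$\bigcap_iY_i=\PP(F)$, and $\xi$ is ample on $\PP(F)$.

Suppose that $\xi$ has positive degree on every curve. We shall show by
induction on $k$ that $(\xi^k\cdot V)>0$ for every integral subvariety $V$
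of dimension $k\geq2$. We may assume that $V\not\subset Y_i$ for some $i$.
Then $V\cap Y_i$ is an effective Cartier divisor on $V$ which is
numerically equivalent to $\xi$. It is not zero, since $V$ contains a
curve. Hence $(\xi^k\cdot V)=(\xi^{k-1}\cdot(V\cap Y_i))>0$. By the
Nakai--Moishezon criterion $E$ is ample, which is a contradiction.

Thus there is an integral curve of degree $\leq0$. It is contained neither
in $\PP(F)$ nor in a fiber of $\pi$. Let $\Gamma$ be its normalization and
$Q$ the pull-back of $\cO(1)$. Then $\nu^*P\to Q$ is not zero, and hence
$\deg Q=0$.
\end{proof}

Let $C$ be a smooth irreducible curve of class $dH$. For an effective
divisor $D$ on $C$, we denote its ideal sheaf in $X$ by $I_D$.

\begin{defn}
$D$ is \emph{degenerate} if there is a non-constant morphism
$\nu:\Gamma\to X$ from a smooth irreducible projective curve such that
$\nu(\Gamma)\neq C$ and $I_D\cdot\cO_\Gamma=I_C\cdot\cO_\Gamma$.
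\end{defn}

In this case the curve $C':=\nu(\Gamma)$ meets $C$ only at points of $D$.
Since $C$ is ample, $C\cap C'=\{q_1,\dots,q_l\}$ is not empty, and we get
a relation
\begin{equation}\label{eq:rel}
\cO_X(C')_{|C}\cong\cO_C(m_1q_1+\dots+m_lq_l),\qquad m_i>0.
\end{equation}

Let $A$ be a line bundle on $C$, and set $F:=\cO_C(C)\otimes A^{-1}$.
For a line bundle $N$ on $X$, we have
$$
\Ext^1(F,N)=\Hom(F,N\otimes\cO_C(C))=H^0(C,A\otimes N).
$$
The extension defined by a section $e$ is the pull-back by $e$ of
$0\to N\to N(C)\to N\otimes\cO_C(C)\to0$. So if $e\neq0$ has divisor $D$,
then this extension is
\begin{equation}\label{eq:push}
0\to N\otimes I_C(C)\to N\otimes I_D(C)\to F\to0.
\end{equation}

\begin{lem}\label{lem:key}
We assume that $\deg A<(C^2)$. Let
\begin{equation}\label{eq:ext}
0\to P\to E\to F\to0
\end{equation}
be an extension of one of the following types.
\begin{enumerate}
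\item $X$ is an abelian surface and $P=\bigoplus_{i=1}^rP_i$, where
$P_i\in\Pic^0(X)$ and $P_i\otimes P_j^{-1}$ is not torsion for $i\neq j$.
Each component $e_i\in H^0(C,A\otimes P_i)$ of the extension class is
non-zero and has a non-degenerate divisor.
\item $P=W^\vee\otimes\cO_X$, the extension class is the inclusion of a
non-zero subspace $W\subset H^0(C,A)$, and no divisor of the linear system
$|W|$ is degenerate.
\end{enumerate}
Then $E$ is torsion free and ample.
\end{lem}

\begin{proof}
The map $E\to F$ factors through a torsion free sheaf of the form
\eqref{eq:push}, and it is injective on the torsion subsheaf of $E$.
Hence $E$ is torsion free.

Suppose that $E$ is not ample. Since $\deg F>0$, we get $\nu$ and $Q$ as
in Lemma \ref{lem:nakai}. In case (1), each map $\nu^*P_i\to Q$ is zero or
an isomorphism. The curve $\nu(\Gamma)$ generates $X$, so
$\Pic^0(X)\to\Pic^0(\Gamma)$ has finite kernel. Hence exactly one of these
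maps is an isomorphism. In case (2), $Q\cong\cO_\Gamma$ and $\nu^*P\to Q$
is given by a non-zero element of $W$.

In both cases there is a quotient line bundle $P\to N$ such that
$\nu^*P\to Q$ factors through an isomorphism $\nu^*N\to Q$, and such that
the push-out of \eqref{eq:ext} to $N$ is \eqref{eq:push} with $D$
non-degenerate. Then $\nu^*E\to Q$ factors through this push-out, and the
composition
$$
\nu^*(N\otimes I_C(C))\to\nu^*(N\otimes I_D(C))\to Q
$$
is an isomorphism. The first map vanishes at every point over
$C\setminus D$, so $\nu(\Gamma)\neq C$. The middle sheaf has rank 1, and
hence $Q$ is its quotient by the torsion subsheaf. This quotient is
$(I_D\cdot\cO_\Gamma)\otimes\nu^*N(C)$, and the image of the first sheaf
in it is $(I_C\cdot\cO_\Gamma)\otimes\nu^*N(C)$. Thus $D$ is degenerate,
which is a contradiction.
\end{proof}

\section{Ample stable sheaves on abelian surfaces}

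In this section $X$ is an abelian surface.

\subsection{Fourier--Mukai transform}

Let $\widehat X$ be the dual surface and $P_\alpha$ the line bundle
corresponding to $\alpha\in\widehat X$. The group $\NS(\widehat X)$ is
generated by an ample divisor $\widehat H$ with $(\widehat H^2)=2n$.
Let $\Phi$ be the Fourier--Mukai transform defined by the Poincar\'e
bundle [Mu1], and $\DD$ the derived dual. We set
$$
\widehat E:=\Phi(\DD E)[2].
$$
This is an anti-equivalence of derived categories. It sends $P_\alpha$ to
the skyscraper sheaf $\CC_\alpha$, and $r+dH+a\omega$ to
$a+d\widehat H+r\omega$. We shall consider the following condition on a
sheaf $E$:
\begin{equation}\label{eq:gv}
H^2(E\otimes P_\alpha)=0\text{ for all }\alpha,\qquad
H^1(E\otimes P_\alpha)=0\text{ for some }\alpha.
\end{equation}
By base change and Serre duality, the derived fiber of $\widehat E$ at
$\alpha$ has cohomology $H^i(E\otimes P_\alpha^{-1})^\vee$ in degree $-i$.
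So if \eqref{eq:gv} holds, then $\widehat E$ is a sheaf, which is locally
the cokernel of an injective map of vector bundles. In particular it has
no non-zero subsheaf of finite length.

The next lemma is a consequence of Debarre's theorem. See [P] for more on
the ampleness of such sheaves.

\begin{lem}\label{lem:gv}
A torsion free sheaf $E$ which satisfies \eqref{eq:gv} is ample.
\end{lem}

\begin{proof}
Since $E$ has projective dimension $\leq1$, $\Tor_1(E,E)$ is locally a
subsheaf of a sum of copies of $E$. It has finite support, so it is zero.
Let $\iota_\alpha(x):=\alpha-x$. By Serre duality, the projection formula
and the inversion formula for $\Phi$, we get that
$$
H^i(X,E\otimes E\otimes P_\alpha^{-1})^\vee\cong
H^{2-i}(X,\DD E\otimes^{\mathbf L}\DD E\otimes P_\alpha)\cong
H^{-i}(\widehat X,\widehat E\otimes^{\mathbf L}\iota_\alpha^*\widehat E).
$$
This is zero for $i=2$, and it is
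$H^0(\Tor_1(\widehat E,\iota_\alpha^*\widehat E))$ for $i=1$.

Let $S$ be the locus where $\widehat E$ is not locally free. There is no
elliptic curve in $\widehat X$, so every curve has finite stabilizer.
Hence $S\cap\iota_\alpha(S)$ is finite for all but finitely many $\alpha$.
For such an $\alpha$, $\Tor_1(\widehat E,\iota_\alpha^*\widehat E)$ has
finite length and is locally a subsheaf of a sum of copies of
$\iota_\alpha^*\widehat E$. Hence it is zero.

Thus $H^2(E\otimes E\otimes P_\alpha)=0$ for all $\alpha$, and
$H^1(E\otimes E\otimes P_\alpha)=0$ outside a finite set. That is,
$E\otimes E$ is $M$-regular. An $M$-regular coherent sheaf is ample by
[D]. Therefore $\operatorname{Sym}^2E$ is ample, and so is $E$.
\end{proof}

We note that a general stable sheaf of rank 0 and $c_1=dH$ is a line
bundle on a smooth curve. Indeed these sheaves form a non-empty open
subset of an irreducible moduli space. The same holds on $\widehat X$.

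\begin{lem}\label{lem:bir}
For $r\geq0$ and $d>0$, $E\mapsto\widehat E$ defines a birational map from
$M(r+dH)$ to $M(d\widehat H+r\omega)$.
\end{lem}

\begin{proof}
We give a short argument; see [Y4] for general results of this kind.
A general $E\in M(r+dH)$ satisfies \eqref{eq:gv}. For $r>0$ this follows
from stability and Theorem \ref{thm:factab} (2). For $r=0$ it holds
because a general line bundle of degree $g-1$ has no cohomology. Then
$\widehat E$ is a simple sheaf of pure dimension 1, and the deformations
of $E$ are identified with those of $\widehat E$. It is sufficient to
prove that $\widehat E$ deforms to a stable sheaf.

We set $w:=v(\widehat E)$. The stack of sheaves is smooth of dimension
$\langle w^2\rangle+1$ at $\widehat E$ ([Mu2]). Let us consider pure
sheaves whose Harder--Narasimhan factors $G_1,\dots,G_t$ have Mukai vectors
$w_i=d_i\widehat H+a_i\omega$, with $t\geq2$. For $i<j$ we have
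$\Ext^2(G_j,G_i)=\Hom(G_i,G_j)^\vee=0$. By Theorem \ref{thm:factab} (3),
these sheaves form a stack of dimension
$\sum_i(\langle w_i^2\rangle+1)+\sum_{i<j}\langle w_i,w_j\rangle$
(cf. [K-Y]). Since $\langle w_i,w_j\rangle=2nd_id_j\geq2$, this is less
than $\langle w^2\rangle+1$ by
$$
\sum_{i<j}\langle w_i,w_j\rangle+1-t\geq(t-1)^2>0.
$$
Hence a general deformation of $\widehat E$ is semi-stable, and it is
stable by Theorem \ref{thm:factab} (3).
\end{proof}

\begin{lem}\label{lem:pres}
Let $r\geq2$ and $d>0$. There is an exact sequence
$$
0\to\bigoplus_{i=1}^rP_i\to E_0\to F_0\to0
$$
such that $E_0$ is a $\mu$-stable vector bundle with $v(E_0)=r+dH$,
$P_i\in\Pic^0(X)$, $F_0$ is a line bundle of degree $g-1$ on a smooth
curve $C$, and $\dim\Ext^1(F_0,P_i)=1$ for all $i$.
\end{lem}

\begin{proof}
Let $L$ be a general member of $M(d\widehat H+r\omega)$. It is a line
bundle on a smooth curve. Let $\alpha_1,\dots,\alpha_r$ be general points
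of this curve. Then $L':=L(-\sum_i\alpha_i)$ is a general member of
$M(d\widehat H)$. By Lemma \ref{lem:bir}, $L=\widehat{E_0}$ and
$L'=\widehat{F_0}$ for general members $E_0\in M(r+dH)$ and
$F_0\in M(dH)$. The coefficient of $\omega$ in $(r-\omega)e^{mH}$ is
$rnm^2-1\neq0$, so $E_0$ is a $\mu$-stable vector bundle by Theorem
\ref{thm:factab} (1). We set $P_i:=P_{\alpha_i}$. The inverse transform of
$$
0\to L'\to L\to\bigoplus_i\CC_{\alpha_i}\to0
$$
is the required sequence, and
$\Ext^1(F_0,P_i)\cong\Ext^1(\CC_{\alpha_i},L')\cong\CC$.
\end{proof}

\subsection{Sheaves of negative Euler characteristic}

\begin{lem}\label{lem:degab}
If $g\geq3$, then a very general effective divisor of a given degree $m$
on $C$ is not degenerate.
\end{lem}

\begin{proof}
The image of $\Pic(X)\to\Pic(C)$ is a countable union of translates of an
abelian subvariety of dimension at most $2<g$. Let $(m_1,\dots,m_m)$ be a
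non-zero vector of integers. Since $C$ generates its Jacobian, the image
of the map $C^m\to\Pic(C)$, $(q_i)\mapsto\sum_im_iq_i$, is contained in
none of these translates. Hence a very general divisor satisfies no
relation \eqref{eq:rel}.
\end{proof}

\begin{prop}\label{prop:ab}
Let $v=r+dH-b\omega$ with $r\geq2$, $d>0$ and $0<b<nd^2$.
Then $M(v)$ contains an ample $\mu$-stable sheaf.
\end{prop}

\begin{proof}
We take the sequence in Lemma \ref{lem:pres} and fix its curve $C$.
We set $m:=g-1+b$. Our assumption implies that $g\geq3$ and
$g\leq m<(C^2)$. Let $U\subset\Pic^m(C)\times\widehat X^r$ be the open
set of $(A,N_1,\dots,N_r)$ such that $H^1(C,A\otimes N_i)=0$ for all $i$.
Let $T\to U$ be the vector bundle with fiber
$\bigoplus_iH^0(C,A\otimes N_i)$, defined by means of Poincar\'e bundles.
Then $T$ is irreducible, and locally over $U$ it carries a flat family of
extensions
$$
0\to\bigoplus_iN_i\to E\to\cO_C(C)\otimes A^{-1}\to0
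$$
with $v(E)=v$.

We first show that this family contains a $\mu$-stable sheaf. We set
$A_0:=\cO_C(C)\otimes F_0^{-1}$. Then $\deg A_0=g-1$, and hence
$h^1(A_0\otimes P_i)=h^0(A_0\otimes P_i)=1$. For a general effective
divisor $B$ of degree $b$ on $C$, we get that $H^1(A_0(B)\otimes P_i)=0$
for all $i$. The kernel of $E_0\to F_{0|B}$ is an extension of $F_0(-B)$
by $\bigoplus_iP_i$, so it belongs to our family. It is $\mu$-stable,
since it has finite colength in $E_0$.

Thus a general point of $T$ defines a $\mu$-stable sheaf. For each $i$,
the divisor of the $i$-th component of the extension class defines a
dominant rational map from $T$ to the symmetric product $C^{(m)}$.
By Lemma \ref{lem:degab}, these $r$ divisors are non-degenerate at a very
general point of $T$. At such a point $N_i\otimes N_j^{-1}$ is not torsion
for $i\neq j$. By Lemma \ref{lem:key} (1), $E$ is ample.
\end{proof}

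\begin{proof}[Proof of Theorem \ref{thm:ab}]
By Theorem \ref{thm:mod} and Theorem \ref{thm:factab} (1), condition (1)
holds if and only if $M(v)$ contains a vector bundle. Condition (2) is
necessary by [K]. We assume both conditions. If $a<0$, then we apply
Proposition \ref{prop:ab}. If $a\geq0$, then a general member of $M(v)$
satisfies \eqref{eq:gv} by stability and Theorem \ref{thm:factab} (2), and
we apply Lemma \ref{lem:gv}. Since $M(v)$ is irreducible, a general member
is both ample and locally free.
\end{proof}

\section{Ample stable sheaves on K3 surfaces}

From now on $X$ is a K3 surface. For a smooth curve $C\in|dH|$ we have
$\cO_C(C)=K_C$ and $\dim|dH|=g$.

\subsection{Degenerate divisors}

Since $\Pic^0(X)=0$, we have to use Lemma \ref{lem:key} (2), which needs a
whole linear system of non-degenerate divisors. We set
$$
\rho:=h^0(\cO_X(dH))-h^0(\cO_X((d-1)H))-1=
\begin{cases}
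n,&d=1,\\
(2d-1)n-1,&d\geq2.
\end{cases}
$$

\begin{lem}\label{lem:degk3}
The degenerate divisors of degree $m$ are contained in a countable union
of subvarieties of $C^{(m)}$ of codimension at least $\rho$.
\end{lem}

\begin{proof}
Let $D=\sum_{i=1}^k\mu_iq_i$ be degenerate, where the $q_i$ are distinct.
We number the points so that $C\cap C'=\{q_1,\dots,q_l\}$, and we set
$D':=\sum_{i\leq l}\mu_iq_i$. Then
$I_{D'}\cdot\cO_\Gamma=I_C\cdot\cO_\Gamma$. Let $f$ be the equation of
$C$. For $h\in H^0(I_{D'}(dH))$, the rational function $\nu^*(h/f)$ is
regular on $\Gamma$, and hence it is constant. If this constant is zero,
then $h$ vanishes on $C'$. Hence
$$
h^0(I_{D'}(dH))\leq1+h^0(\cO_X(dH-C'))\leq1+h^0(\cO_X((d-1)H)).
$$
So $D'$ imposes at least $\rho$ conditions on $H^0(\cO_X(dH))$, and hence
on $H^0(K_C)$. It follows that the reduced points $q_1,\dots,q_l$ impose
at least $\rho':=\rho-\sum_{i\leq l}(\mu_i-1)$ conditions on $H^0(K_C)$.

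Let $m_i$ be the integers in \eqref{eq:rel}, and let us consider
$$
\phi:C^k\to\Pic(C),\qquad(x_1,\dots,x_k)\mapsto\sum_{i\leq l}m_ix_i.
$$
Since $m_i\neq0$, the rank of $d\phi$ at $(q_1,\dots,q_k)$ is the number
of conditions which $q_1,\dots,q_l$ impose on $H^0(K_C)$. Thus this point
lies in the open subset of a fiber $\phi^{-1}(\cO_C(eH))$ where the rank
of $d\phi$ is at least $\rho'$. This subset has dimension at most
$k-\rho'\leq m-\rho$. There are only countably many choices of $k$, $l$,
$\mu_i$, $m_i$ and $e$, so the lemma follows.
\end{proof}

Let $v=r+dH+a\omega$ with $r\geq2$, $d>0$, $a\leq0$ and $s(v)>0$.
We set $m:=nd^2+r-a$. Let $T(C)$ be the variety of pairs $(A,W)$ such that
$A\in\Pic^m(C)$, $H^1(A)=0$, and $W\subset H^0(A)$ has dimension $r$.
Here $h^0(A)=r-a\geq r$. So $T(C)$ is a Grassmannian bundle over an open
subset of $\Pic^m(C)$, and it is non-empty and irreducible. Locally it
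carries a flat family of extensions
\begin{equation}\label{eq:LM}
0\to W^\vee\otimes\cO_X\to E_{A,W}\to K_C\otimes A^{-1}\to0
\end{equation}
with $v(E_{A,W})=v$.

\begin{prop}\label{prop:neg}
If $r\leq\rho$, then $E_{A,W}$ is torsion free and ample for a very
general $(A,W)\in T(C)$.
\end{prop}

\begin{proof}
Since $m\geq g$, the map $C^{(m)}\to\Pic^m(C)$ is surjective. A very
general fiber $|A|$ meets each subvariety in Lemma \ref{lem:degk3} in
codimension at least $\rho$. Since $\dim|W|=r-1<\rho$, a very general
$|W|\subset|A|$ misses all of them. We also have $(C^2)-m=s(v)>0$, and
hence Lemma \ref{lem:key} (2) applies.
\end{proof}

\subsection{A special case}

We shall next treat $v=r+dH+\omega$. We set $k:=s(v)=g-r$.
Then $\dim M(v)=2k$.

\begin{prop}\label{prop:one}
Let $r\geq2$, $d>0$ and $k>0$, and let $d=1$ or $n\geq2r$. We assume that
a general $E\in M(v)$ is a vector bundle with $H^1(E)=0$ which is
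generated by global sections outside a finite set. Then a general $E$ is
ample if and only if $3r<2g$.
\end{prop}

\begin{proof}
We set $V:=H^0(E)$, which has dimension $r+1$. The kernel of
$V\otimes\cO_X\to E$ is $\cO_X(-dH)$. Taking the dual, we get an exact
sequence
\begin{equation}\label{eq:Z}
0\to E^\vee\to V^\vee\otimes\cO_X\to I_Z(dH)\to0.
\end{equation}
Comparing Mukai vectors, we see that $Z$ has length $k$. Since
$H^0(E^\vee)=H^1(E^\vee)=0$, we have $V^\vee=H^0(I_Z(dH))$. Hence $Z$
determines $E$. As $\dim M(v)=\dim\Hilb_X^k$, $Z$ consists of $k$ general
points.

Every member of $|I_Z(dH)|$ is integral. This is clear for $d=1$.
For $d\geq2$, the non-integral members of $|dH|$ depend on at most
$n(d-1)^2+n+2$ parameters. This number is less than $k$ because $n\geq2r$,
so none of them contains $Z$.

We claim that $E$ is not ample if and only if some member of $|dH|$ is
singular at every point of $Z$. Suppose that $E$ is not ample. We apply
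Lemma \ref{lem:nakai} to $V\otimes\cO_X\to E$. Then $Q\cong\cO_\Gamma$,
and $V\to H^0(Q)$ is a non-zero element $h\in V^\vee$. The constant
section $h$ of $V^\vee\otimes\cO_\Gamma$ comes from $\nu^*E^\vee$.
By \eqref{eq:Z}, this means that
\begin{equation}\label{eq:van}
\nu^*h=0\quad\text{in}\quad\nu^*(I_Z(dH)).
\end{equation}
In particular $\nu(\Gamma)$ is the integral curve $\{h=0\}$, which
contains $Z$. For $p\in Z$, we evaluate \eqref{eq:van} at a point over
$p$, and we get that $h\in\mathfrak m_p^2$.

Conversely let $h\neq0$ be singular at every point of $Z$, and let
$\nu:\Gamma\to\{h=0\}$ be the normalization. We shall check
\eqref{eq:van}. This is needed only at a point $z$ over some $p\in Z$.
We choose local coordinates $x,y$ at $p$ with
$\operatorname{ord}_zx\leq\operatorname{ord}_zy$, and we write
$h=h_1x+h_2y$ with $h_1,h_2\in\mathfrak m_p$. The stalk of $\nu^*I_Z$ at
$z$ is $\cO_{\Gamma,z}^{\oplus2}/\cO_{\Gamma,z}(y,-x)$. The function
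$u:=-h_2/x$ on $\Gamma$ is regular at $z$. Since $h_1x+h_2y=0$ on
$\Gamma$, we have $(h_1,h_2)=u(y,-x)$, which proves \eqref{eq:van}.
Hence $\nu^*E^\vee$ has a non-zero section, and $E$ is not ample.
This proves the claim.

If $3k\leq g$, then such a curve exists by counting conditions.
Conversely, suppose that it exists for a general $Z$. An integral curve
has only finitely many singular points, so we get a family of dimension at
least $2k$ of integral curves of geometric genus at most $g-k$. On a K3
surface, integral curves of geometric genus $g'$ depend on at most $g'$
parameters (see [D-S]). Hence $2k\leq g-k$. Therefore a general $E$ is
ample if and only if $3k>g$, that is, $3r<2g$.
\end{proof}

\subsection{Primitive first Chern class}

The following is a case of the fundamental lemma of Yoshioka [Y1].

\begin{lem}\label{lem:ev}
Let $E$ be a stable sheaf of rank $r>0$ with $c_1(E)=H$. Every subspace
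$V\subset H^0(E)$ with $\dim V>r$ generates $E$ outside a finite set.
\end{lem}

\begin{proof}
Let $G$ be the image of $V\otimes\cO_X\to E$. A globally generated torsion
free sheaf of degree $\leq0$ is trivial, and $G$ has more sections than
its rank. Hence $c_1(G)$ is a positive multiple of $H$. By stability, $G$
has rank $r$ and $c_1(G)=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k3} for $d=1$]
We may assume that $s(v)=n+a-r>0$. Every member of $M(v)$ is $\mu$-stable,
and a general member is locally free.

If $a\leq0$, then $r<n=\rho$. Proposition \ref{prop:neg} gives an ample
torsion free sheaf with Mukai vector $v$. It is stable by Lemma
\ref{lem:easy} (1).

If $a=1$, then $r\leq n$. By Theorem \ref{thm:factk3} (1) and Lemma
\ref{lem:ev}, we can apply Proposition \ref{prop:one}. Hence a general
member is ample if and only if $3r<2n+2$. If this fails, then no member is
ample, since ampleness is an open condition.

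If $a\geq2$, then $h^0(E)\geq r+2$ for $E\in M(v)$. Suppose that $E$ is
not ample. By Lemmas \ref{lem:ev} and \ref{lem:nakai}, there is a
surjection $\nu^*E\to\cO_\Gamma$. The kernel of $H^0(E)\to H^0(\cO_\Gamma)$
has dimension at least $r+1$, and it generates $E$ at no point of
$\nu(\Gamma)$. This contradicts Lemma \ref{lem:ev}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
The Mukai vector is $v=r+H+a\omega$ with $a=n+\epsilon r-c$. By Lemma
\ref{lem:easy} and Theorem \ref{thm:mod}, an ample bundle with this vector
belongs to $M(v)$, and $M(v)$ contains a vector bundle if and only if
$ra\leq n+\epsilon$. This is the lower bound for $c$. The remaining
conditions are those of Theorems \ref{thm:ab} and \ref{thm:k3}.
\end{proof}

\section{K3 surfaces with a non-primitive first Chern class}

In this section we assume that $d\geq2$, $r\geq2$ and $n\geq2r$.
Lemma \ref{lem:easy} (1) no longer applies, so we have to find a stable
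sheaf in the family \eqref{eq:LM}. We first count Jordan--H\"older
filtrations, as in [Y1].

\begin{lem}\label{lem:mu}
If $a\leq2$, then $M(v)$ is not empty, and its general member is a
$\mu$-stable vector bundle.
\end{lem}

\begin{proof}
We have $\langle v^2\rangle/2=nd^2-ra\geq n(d^2-1)>0$, so
$M(v)\neq\emptyset$. We set $l:=\gcd(r,d)$ and $r_0:=r/l$. A member of
$M(v)$ which is not $\mu$-stable has a filtration whose factors
$E_1,\dots,E_t$ are $\mu$-stable torsion free sheaves of the same slope.
Their ranks $r_i$ are multiples of $r_0$, and $2\leq t\leq l$.

We set $v_i:=v(E_i)$ and $x_i:=\langle v_i^2\rangle/2r_i$. Then
$x_i\geq-1/r_0$ and $\sum_ix_i=(nd^2-ra)/r$, so there are finitely many
choices of the $v_i$. We also have
$\langle v_i,v_j\rangle=r_jx_i+r_ix_j$ and $0\leq r-r_i-r_0\leq(l-2)r_0$.
Since $n\geq2l$ and $d\geq l$, we get that
\begin{align*}
\sigma:=\sum_{i<j}\langle v_i,v_j\rangle
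&=r_0\sum_ix_i+\sum_i(r-r_i-r_0)x_i\\
&\geq\frac{n(d^2-1)}{l}-t(l-2)\geq l^2+2l-2.
\end{align*}
We have $\dim\Hom(E_i,E_j)\leq1$ for all $i,j$, and hence
$\dim\Ext^1(E_j,E_i)\leq\langle v_i,v_j\rangle+2$. So these sheaves depend
on at most
$$
\sum_i(\langle v_i^2\rangle+2)+\sum_{i<j}(\langle v_i,v_j\rangle+2)
=\langle v^2\rangle-\sigma+t(t+1)\leq\langle v^2\rangle+2-l
$$
parameters. Thus a general member of $M(v)$ is $\mu$-stable, and we apply
Lemma \ref{lem:easy} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k3} for $d\geq2$]
We assume that $s(v)>0$, and we shall find an ample member of $M(v)$.

We first treat the case $a\geq2$, by the method which [H-K] uses for
globally generated bundles. By Theorem \ref{thm:factk3}, applied to $v$
and its twists, a very general $E\in M(v)$ is globally generated and
satisfies $H^1(E(eH))=0$ for all $e\geq0$. Suppose that $E$ is not ample.
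Lemma \ref{lem:nakai} gives a non-zero map $E\to\nu_*\cO_\Gamma$. Its
image is generated by constant functions, so it is $\cO_{C'}$ with
$C'=\nu(\Gamma)$. On the other hand $\Hom(E,\cO_X)=0$ and
$\Ext^1(E,\cO_X(-C'))=H^1(E(C'))^\vee=0$. Hence $\Hom(E,\cO_{C'})=0$,
which is a contradiction.

For the other cases, we fix a general $E_2\in M(r+dH+2\omega)$. By Lemma
\ref{lem:mu}, Theorem \ref{thm:factk3} and the previous case, $E_2$ is an
ample, globally generated, $\mu$-stable vector bundle with $h^0(E_2)=r+2$
and $H^1(E_2)=0$.

Let $a=1$. The morphism $\psi:\PP(E_2)\to\PP^{r+1}$ defined by $H^0(E_2)$
is finite. A point $y\in\PP(E_2)$ over $p\in X$ defines a surjection
$E_2\to\CC_p$. Its kernel $E_1$ belongs to $M(v)$ and satisfies
$H^1(E_1)=0$. The global sections of $E_1$ generate it outside the image
in $X$ of the finite set $\psi^{-1}(\psi(y))$. Taken together, these two
properties define an open subset of $M(v)$. By Lemma \ref{lem:mu}, we can
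apply Proposition \ref{prop:one}. Since $2g>8n>3r$, a general member is
ample.

Let $a\leq0$. By Bertini's theorem, $r$ general sections of $E_2$ give an
exact sequence
$$
0\to\cO_X^{\oplus r}\to E_2\to F_2\to0,
$$
where $F_2$ is a line bundle on a smooth curve $C\in|dH|$ and
$h^0(F_2)=2$. The $r$ components of the extension class are linearly
independent, since $\cO_X$ is not a direct summand of $E_2$. Let $B$ be a
general effective divisor of degree $2-a\geq2$ on $C$, and set
$A:=K_C\otimes F_2^{-1}(B)$. Then $h^1(A)=h^0(F_2(-B))=0$. Hence the
kernel of $E_2\to F_{2|B}$ is of the form $E_{A,W}$ with $(A,W)\in T(C)$.
It is $\mu$-stable, since it has finite colength in $E_2$. As $T(C)$ is
irreducible, a general $E_{A,W}$ is $\mu$-stable. Since
$r\leq(2d-1)n-1=\rho$, a very general one is also ample by Proposition
\ref{prop:neg}.
\end{proof}

\begin{rem}\label{rem:last}
The assumption $n\geq2r$ cannot simply be omitted. There is a rational
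curve in $|H|$. Pulling back an ample bundle to its normalization, we see
that $r\leq2nd$. For example, let $n=1$ and $v=7+3H$. Then $M(v)$ contains
vector bundles and $s(v)=2$, but none of these bundles is ample.
In the other direction, Proposition \ref{prop:neg} gives ample sheaves
whenever $d\geq2$, $a\leq0$, $s(v)>0$ and $r\leq(2d-1)n-1$.
We have not proved that they are stable when $n<2r$.
\end{rem}

\end{document}
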